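\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{frontmatter}

\title{Universal Extra-Dimensional models with boundary terms:\\
LHC dilepton limits for every mass ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinetic terms at one boundary of a universal extra dimension break
Kaluza-Klein (KK) parity and turn the gauge excitations $B^1$ and $W_3^1$
into dilepton resonances. Existing limits omit the region where a KK
fermion is lighter than both, because KK-number conserving decays are open
there. We show that at tree level these decays are controlled by the same
parameter as the parity violating ones. For all non-negative boundary
terms, more than one seventh of the decays of a first-level gauge boson
yield a pair of Standard Model particles, and this constant is optimal. We
find the dilepton rate in closed form and bound it from below,
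independently of the Higgs boundary term and of $B^1$--$W_3^1$ mixing.
Published LHC results then limit the difference between the fermion and
gauge boundary terms on both sides, for compactification scales up to
5.1--7.8 TeV.
\end{abstract}

\begin{keyword}
Extra dimension \sep Boundary-localized terms \sep Dilepton resonances
\end{keyword}

\end{frontmatter}

\section{Introduction}

Dilepton searches at the Large Hadron Collider (LHC) now reach neutral
vector bosons heavier than 5 TeV \cite{atlas19,atlas26,cms26}. We apply
them to non-minimal universal extra dimensions (nmUED) with broken
Kaluza-Klein (KK) parity. We show that they constrain this model whichever
KK particle is the lightest.

In a universal extra dimension \cite{acd} every Standard Model (SM) field
propagates on the orbifold $S^1/Z_2$ of radius $R$ and has excitations of
mass $n/R$. The reflection exchanging the fixed points $y=0$ and $y=\pi R$
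gives a conserved parity $(-1)^n$, which stabilizes the lightest KK
particle (LKP). Loops generate operators at the fixed points, and the
minimal model sets these to zero at the cutoff \cite{cms}. In nmUED the
boundary-localized kinetic terms (BLKTs) are free parameters
\cite{carena,aguila,fmp}. If they respect the reflection, dilepton
resonances first appear at $n=2$ \cite{fkp}.

Datta, Dey, Raychaudhuri and Shaw \cite{ddrs,ddsr} observed that unequal
BLKTs allow $pp\to B^1,W_3^1\to\ell^+\ell^-$, and obtained 40-event
contours for 20 fb$^{-1}$ at 8 TeV. They treated the decay to a KK fermion
and an SM fermion numerically, and describe the branching ratio to SM pairs
as small once it opens. Their contours leave aside the region where a
fermion is the LKP. Shaw later confronted the model with 8 TeV data
\cite{shaw14} and with 36.1 fb$^{-1}$ at 13 TeV \cite{shaw17}. The latter
is the most recent analysis known to us. It assumes that the gauge boson is
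the LKP and that the $B$, $W$ and Higgs BLKTs are equal.

Here we remove these assumptions for the model of \cite{ddrs}, which has
BLKTs at one fixed point. The main step is an exact cancellation between
the KK-number conserving coupling and the phase space of the corresponding
decay. It shows that the new channels dilute the branching ratio to SM
pairs by less than a factor of seven, eq.~(\ref{seven}). From this we
derive a lower bound on the dilepton signal for every mass ordering,
eqs.~(\ref{mulow}) and (\ref{master}), and the limits in Table~\ref{tab}.

\section{Boundary terms and KK modes}

Let $X$ be a fermion multiplet $f$, the Higgs doublet $h$, or a gauge field
$G=B,W$. Its four-dimensional kinetic term is multiplied by
$1+r_X\delta(y)$. For a fermion this applies to the chirality that has a
zero-mode. In the conventions of \cite{ddrs} we define
\begin{equation}
R_X=\frac{r_X}{R},\qquad \rho_X=\frac{R_X}{2\pi},\qquad
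S_X=1+\rho_X,\qquad z=\frac{y}{\pi R}\in[0,1].
\end{equation}
We take $R_X\ge0$, as in \cite{shaw17}, so that all kinetic terms are
positive. Widths are tree-level two-body widths. The electroweak scale $v$
is neglected in comparison with KK masses and their splittings, except in
$B^1$--$W_3^1$ mixing, which is treated separately.

A mode of mass $x_n/\pi R$ has a profile $u_n(z)$ with
\cite{carena,ddrs}
\begin{equation}
u_n''=-x_n^2u_n,\qquad u_n'(0)=-\rho_Xx_n^2u_n(0),\qquad u_n'(1)=0 .
\end{equation}
The profiles are orthonormal in the product
\begin{equation}
\langle\varphi,\psi\rangle_X=\int_0^1\varphi\psi\,dz
+\rho_X\,\varphi(0)\psi(0).
\label{product}
\end{equation}
An integration by parts gives, for any smooth $\varphi$,
\begin{equation}
\int_0^1\varphi'u_n'\,dz=x_n^2\,\langle\varphi,u_n\rangle_X .
\label{weak}
\end{equation}

We drop the label $X$ for the rest of this section. The zero-mode is
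$u_0=S^{-1/2}$. For $n\ge1$ one has $u_n\propto\cos x_n(1-z)$ with
$\tan x_n=-\rho x_n$, that is,
\begin{equation}
x_n+\arctan(\rho x_n)=n\pi .
\label{roots}
\end{equation}
Hence $x\equiv x_1$ decreases strictly with $\rho$, and
\begin{equation}
\pi/2<x_1\le\pi,\qquad x_2>3\pi/2 .
\label{range}
\end{equation}
The squared norm of $\cos x(1-z)$ is $(1+\rho\cos^2x)/2$. The boundary
value of the first mode, relative to that of the zero-mode, is therefore
given by
\begin{equation}
w\equiv\frac{u_1(0)^2}{u_0^2}=\frac{2S}{N},\qquad N=1+\rho+\rho^2x^2 .
\label{w}
\end{equation}
We choose $u_1(0)>0$.

Three properties of $w$ will be needed:
\begin{equation}
w\le2,\qquad \rho w<1,\qquad w\ \text{decreases with}\ \rho .
\label{wprop}
\end{equation}
The first holds because $N\ge S$. For the second, $x^2>9/4$ implies that
for $\rho>0$
\[
N-2\rho S=1-\rho+(x^2-2)\rho^2>(1-\rho/2)^2\ge0 .
\]
For the third, eq.~(\ref{roots}) gives $dx/d\rho=-x/N$. The logarithmic
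derivative of $2/w-1=\rho^2x^2/S$ is then $2/\rho-2/N-1/S$, which exceeds
$1/\rho$ since $N>2\rho S$.

\section{Couplings of $B^1$ and $W_3^1$ with matter modes}

Let $G^1$ have the profile $a(z)$ and the mass $M=x_G/\pi R$, and let
$g_G=g$ or $g'$ be the SM gauge coupling. The five-dimensional coupling is
$g_G\sqrt{\pi RS_G}$. The coupling of $G^1$ to the modes $k$ and $0$ of a
matter field $X$, per unit charge, is thus
\begin{equation}
g_{k0}=g_G\sqrt{S_G}\;u_0\,\langle a,u_k\rangle_X .
\end{equation}
For a fermion this coupling is purely chiral, because the zero-mode is.

To evaluate the overlap we apply eq.~(\ref{weak}) once to $a$ and once to
$u_k$. This gives
$x_G^2\langle a,u_k\rangle_G=x_k^2\langle a,u_k\rangle_X$. The two products
differ only in their boundary terms, so
\begin{equation}
\left(1-\frac{x_k^2}{x_G^2}\right)\langle a,u_k\rangle_X
=(\rho_X-\rho_G)\,a(0)\,u_k(0).
\label{identity}
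\end{equation}
The case $k=0$ reproduces the KK-parity violating coupling of \cite{ddrs}:
\begin{equation}
g_{00}=g_G\kappa_X,\qquad \kappa_X=\sqrt{w_G}\,\delta_X,\qquad
\delta_X=\frac{R_X-R_G}{2\pi+R_X}.
\label{g00}
\end{equation}
The case $k=1$ ties the KK-number conserving coupling to it:
\begin{equation}
(1-\xi_X)\,g_{10}=\sqrt{w_X}\;g_{00},\qquad
\xi_X=\frac{m_{X^1}^2}{M^2}.
\label{g10}
\end{equation}
As a check, let $\Delta=\rho_X-\rho_G\to0$. Both $1-\xi_X$ and
$\sqrt{w_X}\kappa_X$ then behave as $2\Delta/N$. Hence $g_{10}\to g_G$, as
orthonormality requires.

\section{$B^1$ and $W_3^1$ decay and production at the LHC}

We first list the open channels. By eq.~(\ref{range}), $G^1$ is lighter
than any two $n=1$ particles together and lighter than any $n=2$ particle.
Its coupling to two zero-mode gauge bosons vanishes by orthogonality, and
$W^1\to W^1W^0$ has no phase space. This leaves $X^0\bar X^0$ and, if
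$R_X>R_G$, the two channels $X^1\bar X^0$ and $X^0\bar X^1$.

Consider a vector decaying with coupling $\lambda$ to one massless particle
and one of mass $\sqrt\xi M$. The standard widths for a chiral fermion
current and for a complex scalar current are, respectively,
\begin{equation}
\frac{\lambda^2M}{24\pi}(1-\xi)^2\left(1+\frac\xi2\right),\qquad
\frac{\lambda^2M}{48\pi}(1-\xi)^3 .
\end{equation}
Each contains the combination $\lambda^2(1-\xi)^2$, which is fixed by
eq.~(\ref{g10}). The width into all modes of $X$ is therefore
$D_X\,\Gamma(G^1\to X^0\bar X^0)$, where $D_X=1$ for $R_X\le R_G$ and
otherwise
\begin{equation}
D_f=1+(2+\xi_f)\,w_f,\qquad D_h=1+2(1-\xi_h)\,w_h .
\label{D}
\end{equation}
No expansion in the BLKTs has been made.

When these channels are open, $1/4<\xi_X<1$ and $w_X\le2$. Thus $D_f<7$ and
$D_h<4$. Summing over multiplets, we find that whenever $G^1$ has a
non-zero width,
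\begin{equation}
\boxed{\;{\rm BR}(G^1\to\text{two SM particles})>\frac17\;}
\label{seven}
\end{equation}
The constant cannot be raised: for $R_G=R_h=0$ and $R_f\to0^+$ one has
$\xi_f\to1$, $w_f\to2$ and $D_f\to7$. The derivation allows a different
BLKT for each multiplet, and it applies equally to $W^{\pm1}$ and to the
first KK gluon. The physical reason for the bound is that a single
difference, $R_f-R_G$, generates both the parity violating coupling and the
mass gap. A small coupling comes with an equally small phase space for the
competing decay.

The same method shows why the branching ratio can fall steeply when there
are BLKTs at both fixed points, as in Fig.~5 of \cite{ddsr}. Let $\Delta_a$
and $\Delta_b$ be the values of $\rho_f-\rho_G$ at $z=0$ and $z=1$. The
right side of eq.~(\ref{identity}) becomes
$\Delta_aa(0)u_k(0)+\Delta_ba(1)u_k(1)$. For the symmetric fermion BLKTs
used there, $u_1(1)=-u_1(0)$, and for $\xi_f<1$ we obtain\footnote{Here
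$x_n+2\arctan(\rho_fx_n)=n\pi$. Since $x_G\le\pi$, the channel
$f^2\bar f^0$ is closed, and so is $f^1\bar f^1$ for $R_f\le4$, which we
assume in eq.~(\ref{two}).}
\begin{equation}
D_f=1+(2+\xi_f)\,\frac{2(1+2\rho_f)}{1+2\rho_f+\rho_f^2x_f^2}
\left[\frac{\Delta_aa(0)-\Delta_ba(1)}{\Delta_aa(0)+\Delta_ba(1)}\right]^2 .
\label{two}
\end{equation}
The profile $a$ has one node, so $a(0)a(1)<0$, and $D_f<7$ still holds if
$\Delta_a\Delta_b\le0$. The bracket diverges when $\Delta_b\to\Delta_a>0$,
where KK-parity is restored at a finite mass gap. With BLKTs at one fixed
point there is no such limit.

We return to one fixed point and take a common $R_f$ for all fermions. The
squared charges of the SM Weyl fermions, top quark included, sum to $n_W=6$
for $T_3$ and $n_B=10$ for $Y=Q-T_3$. For the Higgs doublet the sum is
$1/2$ in both cases. The total width is
\begin{equation}
\Gamma_G=\frac{g_G^2M}{24\pi}\,n_G\,\kappa_f^2\,{\cal D}_G,\qquad
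{\cal D}_G=D_f+\frac{\delta_h^2D_h}{4n_G\,\delta_f^2}.
\label{total}
\end{equation}
By the equivalence theorem, the Higgs zero-mode term describes decays to
$W^+W^-$ and $Zh$, as for any heavy vector \cite{hvt}. It is absent from
the branching ratios of \cite{ddrs}, but matters when $\delta_f$ is small.
The branching ratio to one charged lepton flavour is $1/(24{\cal D}_W)$ for
$W_3^1$ and $1/(8{\cal D}_B)$ for $B^1$.

It is convenient to compare $G^1$ with a vector of the same mass that has
the coupling $g_G$ and decays only to SM fermions. The ratio of their
dilepton rates is
\begin{equation}
\mu_G=\frac{\kappa_f^2}{{\cal D}_G}
=\frac{w_G\,\delta_f^4}{D_f\,\delta_f^2+\delta_h^2D_h/4n_G}.
\label{mu}
\end{equation}

The unknown $R_h$ can be eliminated. If $R_h\le R_G$, then $D_h=1$ and
$|\delta_h|\le\rho_G$. If $R_h>R_G$, then $1-\xi_h<3/4$ and $\rho_hw_h<1$,
so
\[
\delta_h^2D_h\le\frac{\rho_h^2\,(1+\frac32w_h)}{(1+\rho_h)^2}
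<\frac{\rho_h^2+\frac32\rho_h}{(1+\rho_h)^2}<1 .
\]
For every $R_h\ge0$ and either gauge boson it follows that
\begin{equation}
\boxed{\;\mu_G\ge\underline\mu\equiv
\frac{w_G\,\delta_f^4}{D_f\,\delta_f^2+\eta/24},\qquad
\eta=\max(1,\rho_G^2)\;}
\label{mulow}
\end{equation}
For $W_3^1$ this is the exact infimum over $R_h$. It is approached as
$R_h\to\infty$ if $\rho_G\le1$, and attained at $R_h=0$ otherwise.

The resonances also stay narrow. Let $R_G\le2\pi$. For $R_f\le R_G$ we have
$\delta_f^2D_f\le1$. For $R_f>R_G$, eq.~(\ref{wprop}) gives
$\delta_f^2D_f<\rho_f(\rho_f+3)/(1+\rho_f)^2\le9/8$. With the values
$g=0.65$ and $g'=0.36$, which we use from now on, eq.~(\ref{total}) yields
$\Gamma_G/M<8\%$ for all $R_f$ and $R_h$.

We next consider production. In the narrow-width approximation
\cite{cddt,accomando},
\begin{equation}
\sigma(pp\to G^1\to\ell^+\ell^-)=c_uL_u(M)+c_dL_d(M),\qquad
c_q=(g_{qL}^2+g_{qR}^2)\,{\rm BR}(\ell^+\ell^-).
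\end{equation}
Here $g_{qL},g_{qR}$ are the quark couplings and $L_q$ contains the
$q\bar q$ luminosity. The only property of the parton distributions that we
use is $L_u\ge L_d$. Interference with the SM amplitude is neglected, as in
the experimental analyses. For isolated resonances,
\begin{equation}
W_3^1:\ \ c_u=c_d=\frac{g^2\mu_W}{96};\qquad
B^1:\ \ (c_u,c_d)=(17,5)\,\frac{g'^2\mu_B}{288}.
\label{cq}
\end{equation}
The two states may overlap or mix. We now show that neither effect can hide
the signal.

Suppose first that they overlap without mixing. Only the amplitude with a
left-handed quark and a left-handed lepton receives both contributions,
$\alpha$ from $W_3^1$ and $\beta$ from $B^1$. The other three helicity
channels add $p|\beta|^2$ to the rate, where the hypercharges give $p=84$
for up quarks and $p=24$ for down quarks. For all complex $\alpha$ and
$\beta$,
\begin{equation}
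|\alpha+\beta|^2+p|\beta|^2\ \ge\
\frac{p}{p+1}\,\max\left\{|\alpha|^2,\ (p+1)|\beta|^2\right\}.
\label{overlap}
\end{equation}
The first entry follows by minimizing over $\beta$, the second by dropping
$|\alpha+\beta|^2$. At every dilepton mass the rate is thus at least
$84/85$ (up) or $24/25$ (down) of that of either resonance alone.

Mixing is appreciable only if the squared masses differ by ${\cal O}(v^2)$.
To our accuracy we may then set $R_B=R_W$ in the couplings, so that
${\cal D}_B\le{\cal D}_W$. We allow an arbitrary Hermitian mass matrix
${\cal M}^2$ and use the matrix propagator for nearby resonances
\cite{cdd},
\[
P(s)=(s-{\cal M}^2+iM\Gamma)^{-1}.
\]
A fermion $i$ has the coupling vector $v_i=K\,(T_{3i},Y_i)^T$, where
$K=\kappa_f\,{\rm diag}(g,g')$, and the amplitude for $i\to j$ is
$v_j^TPv_i$. The total and one-flavour dilepton width matrices are
\begin{equation}
\Gamma=\frac{M}{24\pi}K
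\begin{pmatrix}6{\cal D}_W&0\\0&10{\cal D}_B\end{pmatrix}K,\qquad
\Gamma_\ell=\frac{M}{24\pi}K
\begin{pmatrix}1/4&1/4\\1/4&5/4\end{pmatrix}K .
\end{equation}
The first is diagonal because ${\rm Tr}\,T_3Y=0$ in each multiplet. The
matrix $\Gamma_\ell-b\,\Gamma/{\cal D}_W$ is positive semidefinite if $b$
is the smaller root of $(\frac14-6b)(\frac54-10b)=\frac1{16}$, namely
\[
b=\frac{1-\sqrt{2/5}}{12}\simeq0.03063 .
\]
Now $2MP^\dagger\Gamma P=i(P-P^\dagger)$. The poles of $P$ lie in the lower
half plane and $P\sim1/s$ at infinity, so
$\int ds\,P^\dagger\Gamma P=\pi/M$ times the unit matrix. Therefore
\begin{equation}
\int ds\sum_{j=\ell_L,\ell_R}|v_j^TPv_i|^2
=\frac{24\pi}{M}\int ds\;v_i^TP^\dagger\Gamma_\ell Pv_i
\ \ge\ \frac{24\pi^2}{M^2}\,\frac{b}{{\cal D}_W}\,|v_i|^2 .
\label{integral}
\end{equation}
For a single resonance this integral, summed over $i=q_L,q_R$, equals
$24\pi^2c_q/M^2$. Whatever ${\cal M}^2$ may be, the mixed pair thus gives a
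peak with
\begin{equation}
c_q\ge b\,\mu_W\left[g^2/4+g'^2(Y_{qL}^2+Y_{qR}^2)\right].
\label{mixed}
\end{equation}

Eqs.~(\ref{cq}), (\ref{overlap}) and (\ref{mixed}) give the following lower
bounds on $10^3(c_u,c_d)/\mu_G$: $(4.34,4.22)$ for $W_3^1$, $(7.56,2.16)$
for $B^1$, and $(5.10,3.78)$ for the mixed pair, where $G=W$. In each case
the first entry is the larger. Since $L_u\ge L_d$, replacing both by their
mean can only lower the cross section. In all cases, then,
\begin{equation}
\sigma(pp\to\ell^+\ell^-)_{\rm peak}\ \ge\
4.28\times10^{-3}\;\underline\mu\;(L_u+L_d).
\label{master}
\end{equation}

We can now state the limits. We use three published exclusions at 95\%
confidence level. Through eq.~(\ref{master}) each becomes a condition
$\underline\mu<\mu_{\max}$, and the luminosities cancel.
\begin{itemize}
\item[(a)] At $M=3$ TeV, the ATLAS dilepton search excludes a heavy vector
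triplet with no Higgs coupling and a universal fermion coupling above 0.07
\cite{atlas19}. This corresponds to $c_u=c_d=0.07^2/96$, so
$\mu_{\max}=0.012$.
\item[(b)] CMS, combining 13 and 13.6 TeV data, excludes the $Z'_\psi$
below 5.1 TeV. It has $c_u=c_d=7.90\times10^{-4}$ \cite{cms26}, so
$\mu_{\max}=0.185$ for $M<5.1$ TeV.
\item[(c)] The same analysis excludes the sequential $Z'$ below 5.9 TeV. It
has $(c_u,c_d)=(2.43,3.13)\times10^{-3}$, and hence a cross section of at
most $2.78\times10^{-3}(L_u+L_d)$. So $\mu_{\max}=0.65$ for $M<5.9$ TeV.
\end{itemize}

Fix $R$ and $R_G$, and with them $M$. As $R_f$ moves away from $R_G$ in
either direction, $|\delta_f|$ grows. On either side $D_f$ does not grow,
by eqs.~(\ref{roots}), (\ref{wprop}) and (\ref{D}). Hence $\underline\mu$
increases, and the values of $R_f$ with $\underline\mu<\mu_{\max}$ form a
single interval around $R_G$. Solving eq.~(\ref{mulow}) for $\delta_f^2$,
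this interval is given by
\begin{equation}
\left(\frac{R_f-R_G}{2\pi+R_f}\right)^2<
\frac12\left[D_f\,t+\sqrt{D_f^2t^2+\frac{\eta\,t}{6}}\right],\qquad
t=\frac{\mu_{\max}}{w_G}.
\label{band}
\end{equation}
It must hold for $G=B$ and for $G=W$. For $R_f>R_G$ one may put $D_f=7$ to
get a weaker but explicit condition.

\begin{table}[t]
\centering
\begin{tabular}{ccc|cc|cc}
\hline
&&&\multicolumn{2}{c|}{(a) $M=3$ TeV}&\multicolumn{2}{c}{(b) $M<5.1$ TeV}\\
$R_G$&$MR$&$w_G$&$R^{-1}$ (TeV)&$R_f$&$R^{-1}$ (TeV)&$R_f$\\
\hline
0     &1    &2    &3.00&0 -- 1.6   &$<5.1$&0 -- 6.4\\
1     &0.869&1.720&3.45&0.08 -- 2.8&$<5.8$&0 -- 8.7\\
2     &0.788&1.360&3.81&0.8 -- 4.1 &$<6.4$&0 -- 11.8\\
4     &0.698&0.913&4.30&2.4 -- 6.9 &$<7.3$&0.6 -- 20\\
$2\pi$&0.646&0.654&4.65&4.2 -- 10.2&$<7.8$&1.7 -- 31\\
\hline
\end{tabular}
\caption{Values of $R_f$ outside the listed intervals are excluded. Here
$G$ is either $B$ or $W$, and the BLKTs of the other gauge field and of the
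Higgs doublet are arbitrary. The intervals are rounded outwards. Every
upper end lies in the region where the KK fermion is lighter than $G^1$.}
\label{tab}
\end{table}

Table~\ref{tab} lists the intervals obtained with the exact $D_f$. Each
entry needs only eqs.~(\ref{roots}), (\ref{w}), (\ref{D}) and
(\ref{mulow}). For example, $R_G=0$ and $R_f=6.4$ give $x_f=2.023$,
$w_f=0.645$, $D_f=2.56$ and $\delta_f^2=0.2546$, so
$\underline\mu=0.187>0.185$. Thus, if either electroweak gauge field has no
BLKT, $R_f\ge6.4$ requires $R^{-1}>5.1$ TeV. Likewise $R_f\ge18$ gives
$\underline\mu>0.65$, and (c) then requires $R^{-1}>5.9$ TeV.

Like the recasting in \cite{cms26}, which extends to widths of 12\%, we
have treated the experimental limits as independent of the width. For
orientation, the ATLAS limit at 6 TeV weakens by about 30\% between zero
and 10\% width \cite{atlas19}. Since $\underline\mu$ grows at least as fast
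as $\delta_f^2$, a 30\% increase of $\mu_{\max}$ enlarges the allowed
$|\delta_f|$ by less than 15\%.

Finally, we look inside the fermion-LKP box of \cite{ddrs} at their
benchmark $R^{-1}=1$ TeV, $R_f=1$. At $R_B=R_W=0$ we have
$\delta_f^2=0.0189$, $D_f=5.74$ and $\underline\mu=4.7\times10^{-3}$. Well
above the $Z$ pole the Drell-Yan amplitudes are
$(g^2T_{3i}T_{3j}+g'^2Y_iY_j)/s$. Their squared numerators sum to 0.0234
for up quarks and 0.0118 for down quarks. Comparing with
eqs.~(\ref{integral}) and (\ref{master}), in a mass window $\Delta m$
containing the peak,
\begin{equation}
\frac{\text{signal}}{\text{Drell-Yan}}\ \ge\
12\pi^2\,\frac{4.28\times10^{-3}}{0.0234}\,
\underline\mu\,\frac{M}{\Delta m}
\ >\ 21\,\underline\mu\,\frac{M}{\Delta m}.
\end{equation}
For $\Delta m=40$ GeV the signal is more than twice the Drell-Yan yield.
The background fit of \cite{atlas19} corresponds to roughly a hundred
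dielectron events in this window, mostly Drell-Yan, and no local excess in
that channel exceeds $2.9\sigma$. This is a leading-order estimate and not
a confidence limit, but such a peak is clearly incompatible with the data.

\section{Conclusions}

We have studied the first KK excitations of the electroweak gauge bosons
when kinetic terms are present at one fixed point of $S^1/Z_2$. Their
KK-number conserving and KK-parity violating widths are proportional to
each other, with the exact ratios in eq.~(\ref{D}). More than one seventh
of the decays therefore yield two SM particles, whatever the ordering of
the $n=1$ masses.

The dilepton signal is consequently bounded from below in terms of $R$,
$R_f$ and one gauge BLKT. The bound allows for Higgs-sector decays and for
interference and mixing between $B^1$ and $W_3^1$. It extends the
constraints of \cite{ddrs,ddsr,shaw14,shaw17} to the region with a
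fermionic LKP and confines $R_f$ to an interval around both $R_B$ and
$R_W$. With current data the intervals are finite for $R^{-1}$ up to
5.1 TeV at $R_G=0$, and up to 7.8 TeV at $R_G=2\pi$.

The analysis is at leading order. Loop effects, three-body decays and
decays suppressed by $v^2/M^2$, such as $W_3^1\to B^1h$, become relevant
very near $R_f=R_G$. There the signal vanishes and no limit is claimed. We
have used only limits quoted numerically by the experiments, so below
3 TeV our table does not replace the contours of \cite{shaw17} for a gauge
boson LKP. The full experimental limit curves can be inserted directly in
eq.~(\ref{band}).

\end{document}
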